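# A short proof that MGREEDY with reverse complements is a tight 3-approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamano and Shibuya recently proved that MGREEDY-RC has approximation ratio exactly 3 for the shortest common superstring problem with reverse complements. Their proof treats two kinds of cycles by two different counting arguments, whose correction terms cancel. We give one short argument for all cycles. It assigns a "length" to a set of strings by counting connected components, and then applies inclusion–exclusion.

## 1. The theorem

Fix an alphabet with an involution, called complementation. The *reverse complement* $\bar x$ of a string $x$ is obtained by reversing $x$ and complementing each letter. We call $x$ and $\bar x$ the *orientations* of $x$. Write
$$v\preceq x \quad\text{if $v$ or $\bar v$ is a substring of $x$.}$$
This relation is transitive.

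The input is a finite set $S$ of nonempty strings. Let $\mathrm{OPT}$ be the least length of a string $u$ with $s\preceq u$ for all $s\in S$. As usual, redundant strings are discarded first, so $S$ is *reduced*: $x\not\preceq y$ for distinct $x,y\in S$.

Let $\mathrm{ov}(x,y)$ be the length of the longest proper suffix of $x$ that is a proper prefix of $y$. Note that $\mathrm{ov}(x,y)=\mathrm{ov}(\bar y,\bar x)$. The least period of $x$ is
$$w(x)=|x|-\mathrm{ov}(x,x).$$

**MGREEDY-RC** keeps a set of *working strings*, initially $S$. A pair $(x,y)$ is *admissible* if $x$ and $y$ are orientations of two different working strings, or if $x=y$ is an orientation of one working string. Each step chooses an admissible pair maximizing $k=\mathrm{ov}(x,y)$, with ties broken arbitrarily. We call $k$ the *value* of the step.

- If $x\ne y$, the two working strings are replaced by their *merge*, in which $x$ and $y$ overlap by $k$ letters.
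- If $x=y$, the string is *closed*: it leaves the working set.

When no working string remains, the algorithm outputs the concatenation of the closed strings.

**Theorem** (Yamano and Shibuya [9]). *In every execution of MGREEDY-RC,*
$$\sum_{\sigma\text{ closed}}\max\{0,\ |\sigma|-2w(\sigma)+2\}\ \le\ \mathrm{OPT},\tag{1}$$
*and the output has length at most $3\,\mathrm{OPT}$. The constant 3 is best possible, even over the DNA alphabet and for every tie-breaking rule.*

With $W=\sum_\sigma w(\sigma)$ and $O=\sum_\sigma \mathrm{ov}(\sigma,\sigma)$, inequality (1) gives the tight cycle-cover inequality $O\le W+\mathrm{OPT}$.

### Previous work

Blum et al. [1] proved the ratio 4 for MGREEDY without reverse complements, and Jiang, Li and Du [7] extended it to the present setting. Yamano and Shibuya [8] improved the latter bound to 3.75. Without reverse complements, Chukhin, Kulikov, Mihajlin and Smal [4] proved (1) and the ratio 3, and gave the extremal example. They count independent cycles in Rauzy graphs, as Brlek and Li [2] did for distinct squares.

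To my knowledge, [9] contains the only previous proof of the Theorem. It splits the cycles according to whether their periodic root is a rotation of its own reverse complement.

- For asymmetric roots, it adapts the argument of [4]. It deletes edges of quotient Rauzy graphs in lexicographic order and telescopes the resulting bounds, keeping a correction term that counts reverse-complement palindromes.
- For symmetric roots, it locates two reflection axes and places a Lyndon word between them. It then counts palindromes about these axes, proves them distinct by parity and period arguments, and proves by reflection that they occur in the input.

The two palindrome counts cancel when the bounds are added.

### What is new

The new contribution is the proof of (1) in Section 3. It has no case distinction between cycles and uses no palindromes, reflection axes or independent cycles. We define a component count $c$ that is at most the length of any superstring and satisfies an inclusion–exclusion inequality. Each closed string $\sigma$ that contributes to (1) adds $|\sigma|$ to this count, and at most $2w(\sigma)-2$ of that has been counted before.

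Like [4, 9], we use a graph on substrings and the fact that a Lyndon word has no shorter period. The material outside Section 3 is known and is included for completeness. The proof of the Theorem relies on no outside result.

## 2. Two classical facts

These properties of the algorithm go back to [1, 7] and also underlie [9]. The Appendix proves them.

**Fact A.** *The values of the steps are nonincreasing. At a step of value $k$, if two different working strings, in any orientations, occur in a common string, then neither occurrence contains the other and they share at most $k$ positions.*

**Fact B.** $W\le \mathrm{OPT}$.

An input string is longer than the value of the first step that uses it, and hence longer than all later values. So the overlap in a merge of $x$ and $y$ lies within the last input string of $x$ and the first input string of $y$. Consequently, a string produced at a step of value $k$ is a *chain* of oriented input strings in which consecutive members share at least $k$ letters.

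## 3. The upper bound

An *ideal* is a finite set $L$ of nonempty strings that contains every nonempty $v\preceq x$ whenever it contains $x$. Unions and intersections of ideals are ideals.

Make $L$ into a graph by joining $v$ and $v'$ when
$$|v|=|v'|\quad\text{and}\quad v,v'\preceq x\ \text{ for some }x\in L.$$
Let **$c(L)$ be the number of connected components**. All strings in a component have the same length, and $v$ and $\bar v$ lie in the same component.

For example, the ideal generated by the DNA strings ACA and CAC has four components:
$$\{\mathtt{A},\mathtt{C},\mathtt{G},\mathtt{T}\},\quad \{\mathtt{AC},\mathtt{CA},\mathtt{GT},\mathtt{TG}\},\quad \{\mathtt{ACA},\mathtt{TGT}\},\quad \{\mathtt{CAC},\mathtt{GTG}\}.$$
This matches the length of the superstring ACAC.

**Lemma 1.** *Let $L$ and $M$ be ideals.*

*(a) If $v\preceq u$ for all $v\in L$, then $c(L)\le |u|$.*

*(b) $c(L\cup M)\ge c(L)+c(M)-c(L\cap M)$.*

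*Proof.* (a) We use rightmost occurrences, in the spirit of [6]. Map each component to the last position of $u$ at which one of its members starts. Suppose two components are mapped to the same position $i$, through members $v$ and $v'$. Then one of these, say $v$, is a proper prefix of the other. The substring of length $|v|$ starting at $i+1$ also lies inside $v'$, so it belongs to the component of $v$. This contradicts the choice of $i$, so the map is injective.

(b) The graph of $L\cup M$ is the union of the graphs of $L$ and $M$. Start with disjoint copies of these two graphs and identify, one at a time, the two copies of each string in $L\cap M$. Each identification lowers the number of components by at most one. A component of $L\cap M$ is connected in both copies, so only the first identification within it can lower that number. ∎

For a working or closed string $x$, let $L(x)$ be the ideal of all nonempty $v$ such that $v\preceq s$ for some *input* string $s$ in the chain of $x$.

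**Lemma 2.** *If $\sigma$ is closed and $|\sigma|\ge 2w(\sigma)-1$, then $c(L(\sigma))=|\sigma|$.*

*Proof.* Put $w=w(\sigma)$. We prove $c(L(t))=|t|$ for every string $t$ arising in the construction of $\sigma$. If $t$ is an input string, there is one component of each length $1,\dots,|t|$.

Otherwise $t$ is the merge of some $x$ and $y$ at a step of value $k$, and $L(t)=L(x)\cup L(y)$. By Fact A, $k\ge \mathrm{ov}(\sigma,\sigma)\ge w-1$.

For each length $1\le m\le k$, each of $L(x)$, $L(y)$ and $L(t)$ has exactly one component of length $m$. Indeed, the length-$m$ strings coming from one input string are mutually adjacent, and consecutive input strings in the chain share one of them.

Next, $L(x)$ and $L(y)$ have no common string $v$ with $|v|>k$. Otherwise, orient $x$ and $y$ so that both contain $v$. Both have period $w$, and $|v|\ge w$. So both occur in the two-sided $w$-periodic extension of $v$, where they share more than $k$ positions. This contradicts Fact A.

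Hence
$$c(L(t))=c(L(x))+c(L(y))-k=|x|+|y|-k=|t|.\qquad∎$$

**Lemma 3.** *For each closed string $\sigma$ there is a string $r$ of length $2w(\sigma)-2$ with the following property. If $\tau$ is any other closed string with $w(\tau)\le w(\sigma)$, then $v\preceq\sigma$ and $v\preceq\tau$ imply $v\preceq r$.*

*Proof.* Put $w=w(\sigma)$. The first $w$ letters of $\sigma$ form a primitive string. Its lexicographically least rotation $z$ is a Lyndon word, so it has no period smaller than $w$. (If $z=ab=b'a$ with $0<|a|<w$, then $z<ab'$ gives $b<b'$, while $z<ba$ gives $b'<b$.) The string $\sigma$ occurs in $z^\infty$.

Let $r$ be $zz$ without its first and last letters. Every substring of $z^\infty$ either contains $z$ or occurs in $r$. It therefore suffices to show that $z\not\preceq\tau$.

Suppose $z\preceq\tau$. Since $z$ has no smaller period, $w(\tau)=w$, and so $\tau\preceq z^\infty$. The roles of $\sigma$ and $\tau$ are now symmetric, so assume that $\sigma$ was closed first. That step had value $|\sigma|-w$, and at that time some other working string $y$ satisfied $y\preceq\tau$.

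Choose occurrences of $\sigma$ and $y$ in $z^\infty$, suitably oriented, so that $y$ starts $d$ positions after $\sigma$ starts, where $0\le d<w$. Then either $y$ lies inside $\sigma$, or they share $|\sigma|-d>|\sigma|-w$ positions. Both contradict Fact A. ∎

**Proof of (1) and of the ratio 3.** List the closed strings with $|\sigma|\ge 2w(\sigma)-1$ as $\sigma_1,\dots,\sigma_h$, in order of nondecreasing least period. The other closed strings contribute zero to (1). Put $L_i=L(\sigma_i)$ and $U_i=L_1\cup\dots\cup L_i$, with $U_0=\emptyset$.

Lemmas 3 and 1(a) give $c(L_i\cap U_{i-1})\le 2w(\sigma_i)-2$. By Lemmas 1(b) and 2,
$$c(U_i)-c(U_{i-1})\ \ge\ c(L_i)-c(L_i\cap U_{i-1})\ \ge\ |\sigma_i|-2w(\sigma_i)+2.$$
Every member of $U_h$ occurs, in some orientation, in an input string. Thus $c(U_h)\le\mathrm{OPT}$ by Lemma 1(a), and summing over $i$ proves (1).

By (1) and Fact B, the output has length
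$$\sum_\sigma|\sigma|\ \le\ \mathrm{OPT}+2W\ \le\ 3\,\mathrm{OPT}.\qquad∎$$

## 4. Tightness

We use the example of [4], transferred to DNA as in [9]. Let
$$s_j=\mathtt A^j\,\mathtt C\,\mathtt A^j\,\mathtt C\,\mathtt A^{j-1}\qquad(1\le j\le n).$$
The reverse complements use only G and T, so they have no overlap with these strings. The distance between the two C's determines $j$, so the set is reduced.

We have $\mathrm{ov}(s_j,s_j)\ge 2j$. A suffix of $s_j$ of length at least $2j$ either begins with $\mathtt A^j\mathtt C$ or contains $\mathtt{CA}^j\mathtt C$. It is therefore not a prefix of any $s_i$ with $i\ne j$, and
$$\mathrm{ov}(\bar s_i,\bar s_j)=\mathrm{ov}(s_j,s_i)<\mathrm{ov}(s_j,s_j).$$
So no execution performs a merge, and the output has length $\sum_j(3j+1)=(3n^2+5n)/2$.

On the other hand, every $s_j$ occurs in
$$\mathtt A^n\mathtt C\cdot \mathtt A^n\mathtt C\;\mathtt A^{n-1}\mathtt C\cdots\mathtt A^2\mathtt C\;\mathtt{AC},$$
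which has length $(n^2+5n+2)/2$. The quotient tends to 3. This completes the proof of the Theorem. ∎

## 5. The other ratios in [9]

The ratios $5/2$ and $22/9+\varepsilon$ follow by the known route [1, 8, 9], which we recall.

For a closed string $\sigma$, let $p$ be its prefix of length $w(\sigma)$ and let $s$ be the first input string in its chain. Since $|s|>\mathrm{ov}(\sigma,\sigma)$, the string $ps$ is a prefix of $p^\infty$ longer than $\sigma$. So it contains $\sigma$, and it begins and ends with $s$.

Order and orient the chosen strings $s$ as they appear in an optimal superstring. Replace each $s$ by $ps$, or $\bar s$ by $\overline{ps}$, keeping the same overlaps. This gives a superstring of the closed strings of length at most $\mathrm{OPT}+W\le 2\,\mathrm{OPT}$.

Now discard redundant closed strings. Apply to the rest an algorithm that achieves a fraction $\beta$ of the optimal *compression*, meaning total length minus superstring length. The result has length at most
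$$(1-\beta)\cdot3\,\mathrm{OPT}+\beta\cdot 2\,\mathrm{OPT}=(3-\beta)\,\mathrm{OPT}.$$

- Greedy merging achieves $\beta=1/2$ ([5]; see [8] for complements). This gives the ratio $5/2$ for TGREEDY-RC.
- Given a complete graph with nonnegative weights and a perfect matching, the scaffolding problem asks for a Hamiltonian path that contains the matching and maximizes the weight of its other edges. It has a polynomial-time $(5/9-\varepsilon)$-approximation for each fixed $\varepsilon>0$ [3]. As in [9], take two matched vertices labelled $s$ and $\bar s$ for each string $s$, and give every other edge $\{a,b\}$ the weight $\mathrm{ov}(\bar a,b)$. The feasible paths are exactly the oriented orderings of the strings, weighted by total overlap. Thus $\beta=5/9-\varepsilon$ is achievable, giving the ratio $22/9+\varepsilon$.

## Appendix: proofs of the classical facts

**Proof of Fact A.** When the working set is reduced, the statement about occurrences follows from the maximality of $k$. It remains to show that a step of value $k$ keeps the set reduced and creates no admissible pair with overlap greater than $k$. This is clear for a closing step.

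Suppose $x$ and $y$ are merged into $t$, and let $s$ be any other working string, in either orientation. We have $t\not\preceq s$ because $x\not\preceq s$. An occurrence of $s$ in $t$ would lie inside neither $x$ nor $y$. It would therefore start before $y$ starts and end after $x$ ends, sharing more than $k$ positions with $x$. This is impossible, so the set stays reduced.

If $\mathrm{ov}(t,s)>k$, then in this overlap $y$ and $s$ share more than $k$ positions. If $\mathrm{ov}(s,t)>k$, the same holds for $s$ and $x$. If $\mathrm{ov}(t,t)=\ell>k$, then $y$ in the first copy of $t$ and $x$ in the second share
$$\min\{|x|,\ |y|,\ \ell,\ |t|-\ell+k\}>k$$
positions. All three are impossible. Pairs involving $\bar t$ follow by taking reverse complements. ∎

**Proof of Fact B.** Give each working string $s$ two distinct *ends*, labelled $s$ and $\bar s$. Give a pair of ends $\{a,b\}$ the weight $\mathrm{ov}(\bar a,b)=\mathrm{ov}(\bar b,a)$. A step that chooses $(x,y)$ then chooses a heaviest pair of distinct ends, namely $\{\bar x,y\}$.

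Let $\mu$ be the total length of the working strings minus the maximum weight of a perfect matching of their ends. Initially $\mu\le\mathrm{OPT}$: list the oriented inputs $x_1,\dots,x_n$ as they appear in an optimal superstring, and match $\bar x_i$ with $x_{i+1}$ cyclically.

At a step of value $k$, some maximum matching contains $\{\bar x,y\}$. Indeed, suppose one contains $\{\bar x,b\}$ and $\{\bar a,y\}$ instead, with weights $i,j\le k$. Let $v$ be the length-$k$ overlap of $x$ and $y$. Then $a$ ends with the first $j$ letters of $v$, and $b$ begins with the last $i$ letters of $v$. Hence $\mathrm{ov}(a,b)\ge i+j-k$, and switching to $\{\bar x,y\}$ and $\{\bar a,b\}$ loses no weight.

Remove $\{\bar x,y\}$ from such a matching. If the step closes $x$, what remains shows that $\mu$ drops by at least $|x|-k=w(x)$. If the step merges $x$ and $y$ into $t$, relabel the ends $x$ and $\bar y$ as $t$ and $\bar t$. This lowers no weight, and the total length drops by $k$, so $\mu$ does not increase. At the end $\mu=0$, and therefore $W\le\mathrm{OPT}$. ∎

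## References

1. A. Blum, T. Jiang, M. Li, J. Tromp, M. Yannakakis. Linear approximation of shortest superstrings. *J. ACM* 41 (1994), 630–647.
2. S. Brlek, S. Li. On the number of squares in a finite word. arXiv:2204.10204.
3. Z.-Z. Chen, Y. Harada, F. Guo, L. Wang. Approximation algorithms for the scaffolding problem and its generalizations. *Theoret. Comput. Sci.* 734 (2018), 131–141.
4. N. Chukhin, A. S. Kulikov, I. Mihajlin, A. Smal. A tight cycle-cover inequality for shortest common superstring. arXiv:2609.27921; ECCC TR26-157 (2026). Also incorporated in N. Chukhin et al., The greedy superstring conjecture is false, arXiv:2609.01365.
5. G. Fici, T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. On the greedy algorithm for the shortest common superstring problem with reversals. *Inform. Process. Lett.* 116 (2016), 245–251.
6. A. S. Fraenkel, J. Simpson. How many squares can a string contain? *J. Combin. Theory Ser. A* 82 (1998), 112–120.
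7. T. Jiang, M. Li, D.-Z. Du. A note on shortest superstrings with flipping. *Inform. Process. Lett.* 44 (1992), 195–199.
8. R. Yamano, T. Shibuya. Improved approximation ratios for the shortest common superstring problem with reverse complements. *CPM 2026*, LIPIcs 369, 15:1–15:11.
9. R. Yamano, T. Shibuya. Tight cycle-cover inequalities and improved approximation for shortest common superstring with reverse complements. arXiv:2611.16573 (2026).
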